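# Continuous transitions and a logarithmic scaling law within time-convolutionless mode-coupling theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-convolutionless mode-coupling theory (TMCT) is studied for a continuum of wave vectors in any dimension $d$, without infrared or ultraviolet cutoff. For finitely many wave numbers, Götze and Schilling found that this theory has no continuous transitions and that its generic transitions obey the two scaling laws of the conventional theory. It is proven that continuous transitions remain absent in the continuum whenever the variance of the frozen disorder per logarithmic wave-number interval stays below a universal number $g_d$ at long wavelengths. This covers the Lorentz model in every dimension. The number $g_d$ is optimal: for logarithmically correlated disorder of this strength a continuous transition does occur. Its dynamics is proven to obey a different scaling law, in the variable $|\varepsilon|^{1/2}\ln t$, where $\varepsilon$ is the distance from the transition. The master function for the mean-square displacement is obtained in closed form.

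## I. Introduction

Density fluctuations relax ever more slowly when a liquid is cooled, or when the frozen disorder acting on a diffusing particle is increased. Mode-coupling theory (MCT) idealizes this as a sharp transition, beyond which the normalized correlators $\phi_q(t)$ have non-zero long-time limits $f_q$ [1]. These arrested parts either jump at the transition or grow continuously from zero. Near a generic jump the dynamics obeys two scaling laws, whose time scales diverge as powers of the distance from the transition.

Tokuyama combined the same memory kernel with a time-convolutionless equation of motion [2]. Götze and Schilling analyzed the resulting TMCT for a finite set of wave numbers [3]. They derived both scaling laws, and they proved that the arrested parts can never vanish continuously. Narumi and Tokuyama later found higher-order singularities within TMCT [4]. Kimura determined the exponents for hard spheres and their dependence on the upper cutoff [5]. A more recent version of the theory retains a non-Markovian factor, but has the same equation for the arrested parts [6].

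The proof in Ref. [3] requires a finite number of modes and bounded couplings. Neither condition holds for a particle in a frozen environment, which is the standard setting for continuous transitions [7]. There the kernel diverges like $1/q^2$, and $f_q$ could disappear by contracting towards $q=0$. Within MCT the removal of the lower cutoff has drastic effects: in two dimensions it drives the transition of the Lorentz model to zero density [8]. To our knowledge, the corresponding problem for TMCT has not been treated.

This paper solves that problem. Theorem 1 extends the absence of continuous transitions to the continuum, under a condition with an optimal constant. Theorem 2 gives the dynamics at the continuous transition which occurs on the borderline, with all remainders controlled.

Three known ideas enter. Logarithmic correlations separate short-ranged from long-ranged random potentials in infinite-dimensional mean-field theory [9,10]. Completely monotone solutions of MCT were constructed by iteration in Ref. [11]. Shifted fronts are standard comparison functions for bistable reaction-diffusion equations [12]. Here the front moves along the axis of $\ln q$.

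Section II introduces the equations, constructs a scale-invariant fixed point and proves the criterion for continuous transitions. Section III proves the scaling law. Two models are discussed in Sec. IV, and Sec. V gives the conclusions. Technical steps are collected in two appendices.

## II. Glass-transition singularities

The equations are specified in subsection A. Subsections B and C provide the tools for the theorem in subsection D. The letters $c$ and $C$ denote positive constants which may change from line to line.

### A. Equations of motion

Transforms are defined by $\tilde F(s)=s\int_0^\infty e^{-st}F(t)\,dt$ for $s>0$. For overdamped motion with unit short-time diffusivity, the TMCT equations of Ref. [3] read

$$\phi_q(t)=e^{-E_q(t)},\qquad 1/\tilde E_q(s)=s/q^2+\tilde m_q(s),\qquad m_q(t)=\mathcal F_q[\phi(t)].\tag{1}$$

Here $0<q<\infty$. Whatever the transient dynamics, the arrested parts obey

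$$f_q=\exp(-1/\mathcal F_q[f]).\tag{2}$$

For a particle in an isotropic frozen environment the functional is linear:

$$\mathcal F^w_q[f]=\frac1{q^2}\int\frac{d^dk}{\Omega_d}\,\frac{(\hat{\mathbf q}\cdot\mathbf k)^2}{k^d}\,w(k)\,f_{|\mathbf q-\mathbf k|}.\tag{3}$$

$\Omega_d$ is the area of the unit sphere. If $\Sigma(k)$ is the spectrum of the disorder, then $w(k)=\Omega_d(2\pi)^{-d}k^d\Sigma(k)$ is its variance per unit of $\ln k$. The physical input shall obey $0\le w\le w_{\max}<\infty$ and $w(k)\to0$ for $k\to\infty$. Short-ranged disorder has $w(0)=0$. Logarithmically correlated disorder has $w(0)>0$.

Let $\chi_+(p)$ and $\chi_-(p)$ be the larger and the smaller of $p^2$ and $p^d$. The sum $\sum_qf_q$ used in Ref. [3] is replaced by the norm

$$\|f\|=\int_0^\infty\chi_+(p)\,|f_p|\,dp/p .$$

A fixed point is a solution of Eq. (2) with finite norm. A transition is called continuous if this norm tends to zero as the transition is approached from the arrested side.

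Nonlinear functionals are admitted in part (a) of Theorem 1. For $0\le f\le1$ and $\|f\|\le1$ they are required to obey

$$0\le\mathcal F_q[f]\le\mathcal F^w_q[f]+A_0\|f\|\sup_{p\ge q/n}f_p ,\tag{4}$$

with constants $A_0\ge0$ and $n\ge1$. This allows for all terms of degree $2,\dots,n$ with bounded, momentum-conserving vertices. Indeed, one of the wave vectors in such a term has modulus at least $q/n$, and $\int f\,d^dp\le\Omega_d\|f\|$.

### B. The scale-invariant fixed point

Let $\mathcal K$ denote the expression (3) for $w\equiv1$. The angular integration in Appendix A gives

$$\mathcal Kf(q)=\int_0^\infty K(p/q)f_p\,\frac{dp}p,\qquad K(x)=\begin{cases}x^d-\frac{d-1}d\,x^{d+2},&x\le1,\\ x^2/d,&x\ge1.\end{cases}\tag{5}$$

Thus $\mathcal K$ commutes with dilations and with $D=q\,\partial_q$.

Put $K_0(x)=x^d$ for $x\le1$ and $K_0(x)=x^2$ for $x\ge1$. Then $K_0/d\le K\le K_0$ and $|xK'|\le CK_0$. Moreover, $\chi_-(y)\le K_0(xy)/K_0(x)\le\chi_+(y)$. With $J(q)=K_0(1/q)$ one obtains, for $f\ge0$,

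$$\frac{J(q)}d\int_0^\infty\chi_-(p)f_p\,\frac{dp}p\le\mathcal Kf(q)\le J(q)\|f\|.\tag{6}$$

For $f$ of either sign, $|D\mathcal Kf|\le CJ\|f\|$.

Consider the non-increasing functions with $e^{-d\chi_+}\le f\le e^{-\chi_-/d}$. They form a convex set, which is compact in the norm by Helly's selection theorem and dominated convergence. For such $f$, the ratio $\mathcal Kf(1)/\mathcal Kf(q)$ is non-decreasing in $q$. By the bounds on $K$ it lies between $\chi_-(q)/d$ and $d\chi_+(q)$. Hence $f\mapsto\exp[-\mathcal Kf(1)/\mathcal Kf]$ maps the set into itself, and it is continuous by Eq. (6). Schauder's theorem provides a fixed point $f^*$. With $g_d=1/\mathcal Kf^*(1)$ it obeys

$$f^*=e^{-u},\qquad H:=1/u=g_d\,\mathcal Kf^*,\qquad u(1)=1.\tag{7}$$

The uniqueness of $g_d$ and $f^*$ is shown in subsection D. Dilated functions are written as $f^*_\theta(q)=f^*(\theta q)$ and $H_\theta(q)=H(\theta q)$.

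The following bounds hold:

$$cJ\le H\le CJ,\qquad |D^ju|\le C_j\,u,\qquad c\le r:=Du/u\le C.\tag{8}$$

The first is Eq. (6), and it shows that $f^*$ decays at least exponentially. The second follows by induction from $D^jH=g_dD\mathcal K[D^{j-1}f^*]$. The third follows from $r=u\,g_d\mathcal K[-Df^*]$ and Eq. (6), because $-Df^*$ is non-negative and not zero.

Therefore $H/H_\theta$ lies between $\theta^c$ and $\theta^C$. In particular, for every $a\in(0,1)$ there is a $\vartheta>1$ such that

$$(1-a)H_\theta\le H_{\vartheta\theta}\quad\text{for all }\theta>0.\tag{9}$$

### C. The stability operator

Linearizing Eq. (7) in the relative change of $u$ leads to the operator

$$L\psi=u\,g_d\,\mathcal K[f^*u\,\psi].\tag{10}$$

If $\psi$ is polynomially bounded, then $L\psi$ and $DL\psi$ are bounded. Dilation invariance gives $Lr=r$.

It follows that $\psi\mapsto r^{-1}L(r\psi)$ is a Markov operator. By Eqs. (6) and (8), its transition probability exceeds the measure $c\chi_-f^*u\,dp/p$, which does not depend on $q$. Under this condition Doeblin's theorem [13] gives a unique invariant probability measure and uniform geometric convergence towards it. Reweighting this measure by $1/r$ and normalizing defines an average with $\langle L\psi\rangle=\langle\psi\rangle$. It is finite for polynomially bounded $\psi$, and it plays the role of the left eigenvector.

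For a polynomially bounded inhomogeneity $I$, the problem

$$(1-L)\psi=I,\qquad\langle I\rangle=0,\tag{11}$$

is solved by $\psi=I+\sum_{j\ge0}L^j(LI)$. The function $\psi-I=L\psi$ is bounded, and so is $D(\psi-I)$.

### D. The criterion for continuous transitions

**Theorem 1.** *Let $d\ge1$.*

*(a) Suppose that $\mathcal F$ obeys Eq. (4), and that $w(k)\le(1-a)g_d$ for $k\le k_1$, where $0<a<1$ and $k_1>0$. Then every non-zero fixed point obeys $\|f\|\ge\xi$. The number $\xi>0$ depends only on $d,a,k_1,w_{\max},A_0$ and $n$.*

*(b) If $\liminf_{k\to0}w(k)>g_d$, then $\mathcal F^w$ has a non-zero fixed point.*

*(c) If $w(k)\le g_d$ for all $k$, then $\mathcal F^w$ has no non-zero fixed point.*

**The maximal fixed point.** The proof starts with a bound at large wave numbers. Choose $k_2$ such that $w\le g_d/4$ for $k\ge k_2$. Let $Q=\theta q$ and $\theta k_2\le1$. The region $k<k_2$ contributes to $\mathcal F^w_q[f^*_\theta]$ at most

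$$C\theta^2Q^{-2}f^*(\max\{Q-1,0\})\le C\theta^2H(Q).$$

Hence there is a $\theta_{\min}>0$ with

$$\mathcal F^w[f^*_\theta]\le H_\theta/2\quad\text{for }\theta\le\theta_{\min}.\tag{12}$$

Call $f\ge0$ a subsolution if it has finite norm and $f\le\exp(-1/\mathcal F^w[f])$. By Eqs. (6) and (8), a subsolution obeys $\mathcal F^w[f]\le H_\theta$ for some small $\theta$, so that $f\le f^*_\theta$. As long as $\theta\le\theta_{\min}$, Eqs. (12) and (9) permit the replacement of $\theta$ by $\vartheta\theta$. Thus every subsolution lies below $f^*_{\theta_{\min}}$.

Iteration of Eq. (2), started at $f^*_{\theta_{\min}}$, therefore decreases to a fixed point which dominates all subsolutions. This maximal fixed point is non-decreasing in $w$.

**Proof of (a).** Let $f$ be a fixed point of small norm, and put $f^\sharp(q)=\sup_{p\ge q}f_p$. Since $e^{-1/x}\le x$, Eqs. (4) and (6) yield

$$f^\sharp(q)\le w_{\max}q^{-d}+A_0\|f\|f^\sharp(q/n),\qquad q\ge1 .$$

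For any $R$, the finite number $Y=\sup_{q\le R}\max(1,q)^df^\sharp(q)$ thus obeys $Y\le1+w_{\max}+A_0n^d\|f\|Y$. If $A_0n^d\|f\|\le1/2$, this gives $f^\sharp\le CJ$, and hence

$$\mathcal F[f]\le C\|f\|J.\tag{13}$$

Put $b(q)=1$ for $q\le k_1/2$, and $b(q)=b_1=2+2w_{\max}/g_d$ otherwise. Assume that

$$\mathcal F[f]\le bH_\theta\tag{14}$$

for some $\theta$. Then $f\le f^*_\theta$ for $q\le k_1/2$, and $f_q\le e^{-u(\theta q)/b_1}$ everywhere. Write $p=|\mathbf q-\mathbf k|$. The right-hand side of Eq. (4) splits into three parts.

1. The modes $p\le k_1/2$ contribute at most $(w_{\max}/g_d)H_\theta$. For $q\le k_1/2$ they contribute at most $(1-a)H_\theta$, since then $k\le k_1$.
2. The modes $p>k_1/2$ contribute at most $w_{\max}J(\theta q)\,\|e^{-u/b_1}\mathbf 1_{(\theta k_1/2,\infty)}\|$. This is below $aH_\theta/4$ for all $\theta\ge\theta_1$, with a suitable $\theta_1$.
3. The nonlinear part is at most $A_0\|f\|e^{-u(\theta q/n)/b_1}\le C\|f\|H_\theta$. This is below $aH_\theta/4$ for small $\|f\|$.

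The sum is at most $(1-a/2)\,bH_\theta$. By Eq. (9), the inequality (14) for some $\theta\ge\theta_1$ implies the same inequality for $\vartheta\theta$. If $\|f\|$ is below a suitable $\xi$, Eq. (13) provides (14) for $\theta=\theta_1$. It then holds for arbitrarily large $\theta$, so that $f=0$.

**Proof of (b).** Let $w\ge(1+a)g_d$ for $k\le k_1$, with $a>0$. Take $f=f^*_\theta\mathbf 1_{q\le k_1/2}$. For $q\le k_1/2$ and large $\theta$, Eq. (6) gives $\mathcal F^w[f]\ge(1+a)g_d\mathcal Kf\ge H_\theta$. Hence $f$ is a non-zero subsolution.

**Proof of (c).** Suppose that $f\ne0$ is a fixed point. Let $\theta$ be the largest number with $\mathcal F^w[f]\le H_\theta$. Then $f\le f^*_\theta$. Since $w<g_d$ at large $k$, one has $\mathcal F^w[f^*_\theta]<H_\theta$, and so $f<f^*_\theta$ everywhere. The lower bound in Eq. (6) now yields, for some $a>0$,

$$\mathcal F^w[f]\le H_\theta-g_d\mathcal K[f^*_\theta-f]\le(1-a)H_\theta .$$

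By Eq. (9) this contradicts the choice of $\theta$. ∎

Parts (b) and (c) characterize $g_d$, which therefore depends on $d$ alone. The last step of the proof, applied with $w\equiv g_d$, shows that every non-zero fixed point of $g_d\mathcal K$ is a dilation of $f^*$.

Now consider a path $w_\varepsilon(k)$ which is uniformly bounded and continuous at $(\varepsilon,k)=(0,0)$. Let the states be fluid for $\varepsilon<0$ and arrested for $\varepsilon>0$. Part (a) excludes a continuous transition if $w_{\varepsilon=0}(0)<g_d$. For the linear functional, part (b) excludes $w_{\varepsilon=0}(0)>g_d$. Hence:

*A continuous transition of the linear functional requires $w(0)=g_d$ at the transition point.*

This case does occur. Let

$$w=(1+\varepsilon)\,g_d\,w_1,\qquad0\le w_1(k)\le\lim_{k\to0}w_1(k)=1.\tag{15}$$

By (b) and (c), there is arrest exactly for $\varepsilon>0$. As $\varepsilon\downarrow0$, the maximal fixed points decrease to a fixed point for $\varepsilon=0$, which is zero. The convergence holds for each $q$ and, by dominated convergence, in norm.

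## III. The logarithmic scaling law

This section treats the dynamics along the path (15). It shall be assumed that

$$w_1(k)=1-\kappa k^\omega+o(k^\omega)\quad(k\to0),\qquad\int_0^\infty k\,w_1(k)\,dk<\infty,\tag{16}$$

with $\kappa,\omega>0$. The second condition says that the mean-square force $M_0=q^2\mathcal F^w_q[1]$ is finite.

### A. Formulation

A Bernstein function is a non-negative function with a completely monotone derivative [14]. Appendix A shows that Eq. (1) has exactly one solution for which all $E_q$ are Bernstein functions. It also shows that the mean-square displacement $\delta r^2(t)=2d\lim_{q\to0}E_q(t)/q^2$ exists.

Let $\mathcal K_\omega$ be the expression (3) with $w=k^\omega$, and put $h=\mathcal K_\omega f^*/\mathcal Kf^*$. Then

$$c(1+q^\omega)\le h\le C(1+q^\omega),\qquad|Dh|\le C(1+q^\omega).\tag{17}$$

The upper bounds follow from $k\le q+p$, Eq. (6) and $D\mathcal K_\omega=\mathcal K_\omega(D+\omega)$. For the lower bound one uses $k\ge|q-p|$, restricting $p$ to $[5,6]$ if $1/2\le q\le4$ and to $[1,2]$ otherwise.

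Three positive numbers, which depend only on $d$ and $\omega$, are defined by

$$A=\langle h\rangle,\qquad B=\frac{\pi^2}{12}\langle ur^2\rangle,\qquad u_0=\lim_{q\to0}\frac{u}{q^2}=\frac d{g_d\int_0^\infty pf^*(p)\,dp}.\tag{18}$$

The master function and the dynamical length are

$$S(\varepsilon,x)=\begin{cases}\sinh(\sqrt{|\varepsilon|}\,x)/\sqrt{|\varepsilon|},&\varepsilon<0,\\ x,&\varepsilon=0,\\ \sin\!\big(\min\{\sqrt\varepsilon\,x,\pi/2\}\big)/\sqrt\varepsilon,&\varepsilon>0,\end{cases}\tag{19a}$$

$$\ell(t,\varepsilon)=\Big[\kappa A\,S\Big(\varepsilon,\frac{\omega\ln t}{2\sqrt B}\Big)^2\Big]^{1/\omega}.\tag{19b}$$

**Theorem 2.** *(a) Let $t\to\infty$ and $\varepsilon\to0$, with $\varepsilon\ln^2t$ bounded from below. Then $E_q(t)/u(q\ell)\to1$, uniformly for bounded $q\ell$. In particular,*

$$\phi_{Q/\ell}(t)\to f^*(Q),\qquad\delta r^2(t)/(2d\,u_0\ell^2)\to1.\tag{20}$$

*For $\varepsilon>0$ the value $t=\infty$ is admitted.*

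*(b) For fixed $\varepsilon<0$, take the upper and the lower limit of $\ln\delta r^2(t)/\ln t$ as $t\to\infty$. Both equal $2\sqrt{|\varepsilon|/B}\,[1+o(1)]$ as $\varepsilon\uparrow0$.*

The proof encloses the solution between two trial functions which follow the dilations of $f^*$.

### B. A comparison principle

For a Bernstein function, $\tilde E(s)$ is non-increasing and $s\tilde E(s)$ is non-decreasing. Let $E'_q$ be any family of Bernstein functions. Put $\phi'=e^{-E'}$ and

$$R_q(s)=\tilde E'_q(s)\big\{s/q^2+\mathcal F^w_q[\tilde\phi'(s)]\big\}.\tag{21}$$

The solution $E$ has $R=1$.

**Lemma 1.** *Suppose that $\tilde E'_q(s)\ge\tilde E_q(s)$ for all $q$ and all $s\ge s_1$, and that $\inf_qR_q(s)>1$ for each $s\le s_1$. Then $\tilde E'\ge\tilde E$ for all $s$. Components $E'_q\equiv\infty$ are allowed. The corresponding statement for $\tilde E'\le\tilde E$ holds if $\sup_qR_q(s)<1$.*

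For each finite component one has $\phi-\phi'=(E'-E)\int_0^1e^{-aE-(1-a)E'}da$. The integral is completely monotone, so it equals $\int e^{-\gamma t}\nu(d\gamma)$ with a positive measure $\nu$. Hence

$$\tilde\phi(s)-\tilde\phi'(s)=\int\nu(d\gamma)\,\frac s{s+\gamma}\,[\tilde E'-\tilde E](s+\gamma).\tag{22}$$

Let $s_2$ be the infimum of those $s$ for which the ordering holds on $[s,\infty)$, and suppose that $s_2>0$. Equation (22) gives $\tilde\phi(s_2)\ge\tilde\phi'(s_2)$. Then Eq. (1) implies $\tilde E'(s_2)\ge(1+\mu)\tilde E(s_2)$, with some $\mu>0$ independent of $q$. For $s_2/(1+\mu)\le s\le s_2$ it follows that

$$\tilde E(s)\le(s_2/s)\tilde E(s_2)\le\tilde E'(s_2)\le\tilde E'(s).$$

This contradicts the definition of $s_2$. Exchanging $E$ and $E'$ proves the second statement. ∎

### C. Trial functions

Let $G$ and $G'$ be independent random variables with the Gumbel distribution $\exp(-e^{-x})$. Their variance is $\zeta=\pi^2/6$. The density of $z=G-G'$ is even and at most $e^{-|z|}$.

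If $U(y)\ge0$ is non-decreasing and grows at most like $e^{y/4}$, then

$$E'(t)=\mathbb E\,U(\ln t+G)=U(-\infty)+\int\big[1-\exp(-te^{-y})\big]\,dU(y)$$

is a Bernstein function. Since $e^{-G'}$ is exponentially distributed, the transforms at $s=e^{-y}$ are

$$\tilde E'=\mathbb E\,U(y+z),\qquad\tilde\phi'=\mathbb E_{G'}\exp[-\mathbb E_G\,U(y+G-G')].\tag{23}$$

Two correction functions are defined through Eq. (11):

$$(1-L)\psi_1=B-\tfrac\zeta2L(ur^2)-\zeta(1-L)(D^2u/u),\qquad(1-L)\psi_2=h-A.\tag{24}$$

The solubility conditions hold by Eq. (18). The functions $\psi_1$ and $D\psi_1$ are bounded, while $\psi_2$ and $D\psi_2$ are $O(1+q^\omega)$.

Fix $\eta\in(0,1/2)$, a small $k_0\le1$, a large $\theta_0$ and a starting point $y_0$. Let $|\varepsilon|\le\kappa A\theta_0^{-\omega}/4$. For each sign put

$$\kappa^\pm=(1\pm\eta)\kappa,\qquad\varepsilon^\pm=\varepsilon\mp\eta|\varepsilon|,\qquad V=(\kappa^\pm A\theta^{-\omega}-\varepsilon^\pm)/B.\tag{25}$$

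The length $\theta=\theta^\pm(y)$ equals $\theta_0$ for $y\le y_0$. For $y>y_0$ it solves $d\ln\theta/dy=\sqrt V$, and it remains constant once $V$ has reached zero. Because $(\partial_xS)^2=1-\varepsilon S^2$, the solution is

$$\theta^\pm(y)^\omega=\kappa^\pm A\,S\Big(\varepsilon^\pm,\ \tau^\pm+\frac{\omega(y-y_0)}{2\sqrt B}\Big)^2,\qquad y\ge y_0.\tag{26}$$

For fixed $\theta_0$, the constants $\tau^\pm$ are bounded uniformly in $\varepsilon$.

For $q\le k_0$ define

$$U^\pm_q(y)=u(\theta q)\big[1+V\psi_1(\theta q)+\kappa^\pm\theta^{-\omega}\psi_2(\theta q)\big],\tag{27}$$

except that $U^-_q=0$ for $y<y_0$. For $q>k_0$ define $U^+_q=\infty$ and $U^-_q=U^-_{k_0}/2$.

The correction terms in the bracket, and their derivatives with respect to $\ln\theta$, are $O(\theta_0^{-\omega}+k_0^\omega)$. Since $r\ge c$, the functions $U^\pm_q$ are non-negative and non-decreasing in $y$. They obey the growth condition because $V$ is small. Thus they define families $E^\pm$ to which Lemma 1 can be applied. Appendix B proves the following estimate.

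**Lemma 2.** *For given $\eta$, one can choose $k_0$ small and then $\theta_0$ large such that, for $y\ge y_1:=y_0+\theta_0$, $s=e^{-y}$ and $q\le k_0$,*

$$|\tilde E^\pm_q/u(\theta q)-1|\le\eta,\qquad\pm(R^\pm_q-1)\ge c\,\eta\,\theta^{-\omega}.\tag{28}$$

*For the lower sign $y_0\ge0$ is assumed, and then also $R^-_q\le3/4$ for $q>k_0$.*

### D. Proof of the scaling law

It remains to choose $y_0$, separately for each sign, so that the ordering holds for $y\le y_1$.

For the upper sign, $U^+_q\ge cq^2$ for all $q$ and $y$. Equation (1) gives $\tilde E_q\le q^2e^y$. Hence $y_1=\ln c$ is suitable.

For the lower sign, $U^-_q(y')\le C_0q^2e^{(y'-y_0)/4}\,\mathbf 1_{y'\ge y_0}$. The constant $C_0$ depends on $\theta_0$ but not on $y_0$. Equation (23) then gives $\tilde E^-_q\le2C_0q^2e^{y-y_0}$. The solution obeys $\tilde E_q(e^{-y})\ge e^{y-y_1}\tilde E_q(e^{-y_1})$ for $y\le y_1$. It therefore suffices to have

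$$\inf_q\tilde E_q(e^{-y_1})/q^2\ge2C_0e^{\theta_0}.\tag{29}$$

Consider first $\varepsilon=0$. As $s\downarrow0$, the function $\tilde\phi(s)$ decreases to a solution of Eq. (2). This solution is bounded by $\exp(-q^2/M_0)$, so it vanishes by Theorem 1(c). Moreover, $\tilde\phi_p(1)\to0$ for $p\to\infty$ by Eq. (A2). Thus $\tilde\phi(s)\to0$ in Lebesgue measure on $\mathbb R^d$. Since $k^{2-d}w$ is integrable,

$$q^2/\tilde E_q(s)=s+q^2\mathcal F^w_q[\tilde\phi(s)]\to0$$

uniformly in $q$. Hence Eq. (29) holds, with strict inequality, for some $y_1\ge\theta_0$. By the continuity shown in Appendix A, it persists for small $|\varepsilon|$.

Lemmas 1 and 2 now give $\tilde E^-\le\tilde E\le\tilde E^+$ for all $s$.

As $E$ is non-negative, non-decreasing and concave, one has $E(t)\mathbf 1_{t'\ge t}\le E(t')\le E(t)\max(1,t'/t)$. Transforming with respect to $t'$ gives

$$\tilde E\big(1/(\eta t)\big)/(1+\eta)\le E(t)\le e^\eta\tilde E(\eta/t).$$

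For $q\le k_0$, small $|\varepsilon|$ and all $t$ above an $\varepsilon$-independent threshold, one arrives at

$$\frac{1-\eta}{1+\eta}\,u\big(q\,\theta^-(\ln t+\ln\eta)\big)\le E_q(t)\le(1+\eta)e^\eta\,u\big(q\,\theta^+(\ln t-\ln\eta)\big).\tag{30}$$

Now $S(\varepsilon,x)=xS(\varepsilon x^2,1)$, and $\sigma\partial_\sigma\ln S(\sigma,1)$ is bounded if $\sigma$ is bounded from below. In the limit of part (a), both lengths in Eq. (30) therefore differ from $\ell$ by a factor $1+O(\eta)+o(1)$. Also $\ell\to\infty$, so bounded $q\ell$ eventually implies $q\le k_0$. Equation (8) and $\eta\to0$ give part (a).

For part (b), divide Eq. (30) by $q^2$ and let $q\to0$. For $\varepsilon<0$, Eq. (26) gives $\ln\theta^\pm(y)/y\to\sqrt{(1\pm\eta)|\varepsilon|/B}$. Since $\eta$ can be taken arbitrarily small as $\varepsilon\uparrow0$, the claim follows. ∎

## IV. Two models

**The Lorentz model.** For overlapping hard spherical obstacles of density $\rho$, the spectrum is $\rho$ times the squared Fourier transform of a ball. Thus $w\le C\rho\min(k^d,1/k)$. By Theorem 1(c) there is no arrest at small $\rho$.

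At large $\rho$, the function $f=e^{-1}\mathbf 1_{q\le2}$ is a subsolution. Indeed, for $q\le2$ all vectors with $k\le1$ and $\hat{\mathbf q}\cdot\hat{\mathbf k}\ge1/2$ obey $|\mathbf q-\mathbf k|\le2$, so that $\mathcal F^w_q[f]\ge c\rho$.

Consequently there is a threshold $0<\rho_c<\infty$ in every dimension. As $\rho\downarrow\rho_c$, the maximal fixed points decrease to a fixed point, which is non-zero by Theorem 1(a). The transition is discontinuous for all $d\ge1$. In contrast, MCT has a continuous transition for $d=3$ and a vanishing threshold for $d=2$ [8].

**Logarithmically correlated disorder.** The choice $w_1=e^{-k^2}$ has $\kappa=1$ and $\omega=2$. Theorem 2 gives

$$\delta r^2(t)\sim2d\,u_0A\;S\big(\varepsilon,\ln t/\sqrt B\big)^2.\tag{31}$$

At the transition, $\delta r^2\sim(2d\,u_0A/B)\ln^2t$. For $\varepsilon<0$ this crosses over to subdiffusion, with an exponent which vanishes like $2\sqrt{|\varepsilon|/B}$. For $\varepsilon>0$ the particle is localized on the length $\sqrt{A/\varepsilon}$. The master function reaches its plateau at $\ln t=(\pi/2)\sqrt{B/\varepsilon}$.

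## V. Summary and conclusions

The absence of continuous transitions within TMCT, established in Ref. [3] for finitely many modes, has been extended to the continuum. It holds whenever the long-wavelength variance of the disorder per unit of $\ln k$ is below $g_d$. The constant cannot be increased, since continuous transitions occur at $g_d$. These statements rest on Eq. (2) alone. They therefore apply also with inertia and to the version of Ref. [6].

At the continuous transition, the two power-law scaling laws are replaced by the single law (19), (20). The localization length diverges like $\varepsilon^{-1/\omega}$, and the critical mean-square displacement grows like $(\ln t)^{4/\omega}$. The logarithm of the crossover time diverges like $|\varepsilon|^{-1/2}$. This law has been proven for overdamped motion and the linear functional under the assumptions (16). The constants $g_d$, $A$ and $B$ are fixed by Eqs. (7) and (18), but have not been evaluated numerically. The scaling laws at discontinuous transitions have not been reconsidered.

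The theorems concern the TMCT equations, not the underlying particle dynamics. The actual Lorentz model has a continuous transition [15], so Sec. IV identifies a defect of TMCT which removal of the cutoffs does not cure. Localization in smooth Gaussian potentials is known to be an artifact of mode-coupling approximations [16]. Rigorous results on the actual diffusion in a weak logarithmically correlated potential are given in Ref. [17].

## Appendix A: The kernel and the solution of the equations of motion

**Angular integration.** Let $\mathbf k=\mathbf q-\mathbf p$, and let $p_>$ and $p_<$ be the larger and the smaller of $p$ and $q$. A bar denotes the average over the direction of $\mathbf p$. Poisson's formula and the mean-value formulas for harmonic and biharmonic functions give

$$\overline{k^{-d}}=\frac{p_>^{2-d}}{p_>^2-p_<^2},\qquad\overline{k^{2-d}}=p_>^{2-d},\qquad\overline{k^{4-d}}=p_>^{4-d}+\frac{4-d}d\,p_<^2\,p_>^{2-d}.$$

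Insert $\hat{\mathbf q}\cdot\mathbf k=(q^2-p^2+k^2)/(2q)$. The average of $(\hat{\mathbf q}\cdot\mathbf k)^2k^{-d}$ is then $q^{2-d}[1-(d-1)p^2/(dq^2)]$ for $p<q$, and $p^{2-d}/d$ for $p>q$. This proves Eq. (5).

**Existence and uniqueness.** With $v_q=\dot E_q/q^2$ and $M_q=q^2m_q$, Eq. (1) becomes

$$v_q(t)+\int_0^tM_q(t-t')\,v_q(t')\,dt'=1,\qquad E_q(0)=0.\tag{A1}$$

If $v$ is completely monotone, so are $\phi=e^{-E}$ and $M$, and $M_q(0)=M_0$. Let $v'$ solve Eq. (A1) with this $M$. Its Laplace transform is $1/(s+\tilde M_q)$. The denominator is a complete Bernstein function, and the reciprocal of a non-zero complete Bernstein function is a Stieltjes function [14, Thm. 7.3]. Hence $v'_q=\int e^{-\gamma t}\nu_q(d\gamma)$. The expansion for large $s$ shows that $\nu_q$ is a probability measure with mean $M_0$. Jensen's inequality gives

$$e^{-M_0t}\le v'_q(t)\le1.\tag{A2}$$

Take two inputs which obey Eq. (A2), and let $Z(t)$ be the supremum of their difference over all $q$ and all times up to $t$. Their correlators differ by at most

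$$q^2t\,Z(t)\exp(-q^2te^{-M_0t})\le e^{M_0t}Z(t).$$

Equation (A1) and Gronwall's inequality bound the difference of the outputs by $C_T\int_0^tZ$ on any interval $[0,T]$. The iteration therefore converges to a unique solution. It obeys Eq. (A2) and is completely monotone, since both properties survive pointwise limits.

The same estimate gives $\sup_q|v^\varepsilon_q-v^0_q|\le C_T|\varepsilon|$ on $[0,T]$. As $0\le v\le1$, the function $\tilde E_q(s)/q^2$ is continuous at $\varepsilon=0$, uniformly in $q$, for each fixed $s$.

Finally, for a fixed direction $\hat{\mathbf q}$, the kernel $M_q(t)$ is the convolution of an integrable function with a bounded one. It therefore converges for $q\to0$, and by Eq. (A1) so does $v_q$.

## Appendix B: Expansion for the trial functions

This appendix proves Lemma 2. Fix $y\ge y_0+\theta_0$ and $q\le k_0$, and put

$$X=\ln\theta,\qquad Q=\theta q,\qquad\delta^2=|\varepsilon|+\theta^{-\omega},\qquad\Lambda=\delta^2+q^\omega\le\delta^2(1+Q^\omega).$$

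Let $\delta_0$ be the value of $\delta$ at $y_0$. The functions $u,H,r,h,f^*$ and $\psi_j$ are evaluated at $Q$, and norms refer to this variable. Constants are independent of $k_0,\theta_0,y_0,\varepsilon,y$ and $q$. The symbol $o(1)$ denotes a term which becomes uniformly small if first $k_0$ is chosen small and then $\theta_0$ large.

**Slow variation.** Beyond $y_0$, the derivative $X'=\sqrt V$ is Lipschitz continuous, also at the point where the motion stops. One has $|X'|\le C\delta$, $|X''|\le C\delta^2$ and $|(\ln\delta)'|\le C\delta_0$. For any fixed $N$ and sufficiently large $\theta_0$, the bound $X\le\ln\theta_0+C\delta_0(y-y_0)$ implies

$$\theta^N\le e^{(y-y_0)/8}.\tag{B1}$$

Below, $N\ge3\omega/2+\max(2,d)$ is fixed and sufficiently large. With $\Delta=X(y+z)-X(y)$, the following expansions hold for all real $z$:

$$\Delta=\sqrt V\,z+O(\delta^2e^{|z|/4}),\tag{B2}$$

$$\frac{U^\pm_q(y+z)}u=1+V\psi_1+\kappa^\pm\theta^{-\omega}\psi_2+r\Delta+\frac{D^2u}{2u}Vz^2+O(\delta\Lambda e^{|z|/4}).\tag{B3}$$

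For $y+z\ge y_0$ they follow from Taylor's formula and Eq. (8). The correction terms in Eq. (27) change by $O(\Lambda|\Delta|e^{C|\Delta|})$, and all remainders grow at most like a polynomial in $|z|$ times $e^{C\delta_0|z|}$. For $y+z<y_0$, all explicit terms are $O(e^{|z|/8})$. Then Eq. (B1) gives $1\le\delta^3e^{|z|/8}$, so the formulas hold again.

**The transform of $E^\pm$.** Averaging Eq. (B3) with $\mathbb Ez^2=2\zeta$ yields

$$\tilde E^\pm_q=u\,[1+W+O(\delta\Lambda)],\qquad W=V\psi_1+\kappa^\pm\theta^{-\omega}\psi_2+\beta r+\zeta V\frac{D^2u}u.\tag{B4}$$

Here $\beta=\mathbb E\Delta=O(\delta^2)$ does not depend on $q$. Since $W=O(\Lambda)$, the first inequality in Eq. (28) follows.

**The transform of $\phi^\pm$.** Put $\mathcal E=\mathbb E_GU^\pm_q(y+G-G')$. Equations (B2) and (B3) give

$$\mathcal E-u=ur\sqrt V\,(\mathbb EG-G')+O(u\Lambda e^{|G'|/4}).$$

Therefore $\mathbb E(\mathcal E-u)^2=\zeta Vu^2r^2+O\big(\delta^3u^2(1+Q^\omega)^2\big)$. Expand $e^{-\mathcal E}$ to second order around $u$. The remainder is at most

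$$C\delta^3u^3(1+Q^\omega)^3\,e^{3|G'|/4}\,(e^{-u}+e^{-\mathcal E}).\tag{B5}$$

Its averaged norm is $O(\delta^3)$, as two cases show.

1. If $G'\le y-y_0$, monotonicity gives $\mathcal E\ge P(G\ge0)\,U^\pm_q(y-G')\ge c\,u(Qe^{-C\delta_0|G'|})$. After rescaling $Q$, the norm of (B5) is at most $C\delta^3e^{(3/4+C\delta_0)|G'|}$. For small $\delta_0$ its average is $O(\delta^3)$.
2. If $G'>y-y_0$, use $e^{-\mathcal E}\le1$ and $Q\le\theta$. The contribution is at most $C\delta^3\theta^Ne^{-(y-y_0)/4}$, which is $O(\delta^3)$ by Eq. (B1).

Let $\varphi$ equal $\tilde\phi^\pm$ for $q\le k_0$ and zero otherwise. The result is

$$\Big\|\varphi-f^*\big[1-uW+\tfrac\zeta2Vu^2r^2\big]\Big\|=O(\delta^3).\tag{B6}$$

The region $Q>k_0\theta$ contributes less than $\delta^3$ to this norm for large $\theta_0$, because $f^*$ decays at least exponentially. In particular, $\|\varphi-f^*\|=O(\delta^2)$.

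**The kernel.** By Eq. (15), $\mathcal F^w=(1+\varepsilon)g_d(\mathcal K-\mathcal F^{1-w_1})$. The first term is evaluated with Eqs. (6), (10) and (B6). In the second term only $k\le2k_0$ occurs, where $1-w_1=[\kappa+o(1)]k^\omega$. Replacing $\varphi$ there by $f^*\mathbf 1_{Q\le k_0\theta}$ costs $O(k_0^\omega\delta^2)H$. Restoring the tail of $f^*$ in $\mathcal K_\omega f^*$ costs $o(1)\Lambda H$. Hence

$$\frac{\mathcal F^w_q[\varphi]}H=1+\varepsilon-LW+\tfrac\zeta2V\,L(ur^2)-\kappa\theta^{-\omega}h+o(1)\Lambda.\tag{B7}$$

Multiply Eqs. (B4) and (B7). The term $\beta r$ drops out because $Lr=r$. Equations (24) and (25) give

$$\begin{aligned}\tilde E^\pm_q\,\mathcal F^w_q[\varphi]-1&=\varepsilon+BV-\kappa^\pm A\theta^{-\omega}+(\kappa^\pm-\kappa)\theta^{-\omega}h+o(1)\Lambda\\&=\pm\eta\,\big(|\varepsilon|+\kappa\theta^{-\omega}h\big)+o(1)\Lambda.\end{aligned}\tag{B8}$$

By Eq. (17), the last bracket is at least $c\Lambda$. For the upper sign, $\varphi=\tilde\phi^+$ and $s/q^2>0$, so the lemma follows.

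**The remaining terms for the lower sign.** For $q>k_0$, the function $\tilde\phi^-_q$ equals $\mathbb E\,e^{-\mathcal E/2}$, with $\mathcal E$ taken at $k_0$. The two cases above bound it by

$$C(k_0\theta)^{-N-1}+e^{-(y-y_0)}\le2\theta^{-N}.$$

These modes add at most $2M_0\theta^{-N}/q^2$ to the kernel. Since $y_0\ge0$, also $s\le\theta^{-N}$. For $q\le1$ one has $H(\theta q)\ge cq^{-2}\theta^{-\max(2,d)}$. Both additions to the curly bracket in Eq. (21) are therefore $O(\delta^3)H(\theta\min\{q,k_0\})$. For $q\le k_0$ they are absorbed in the error term of Eq. (B8).

For $q>k_0$, Eq. (B6) gives $\mathcal F^w_q[\varphi]\le[1+O(\delta^2)]H(\theta k_0)$, while $\tilde E^-_q=\tfrac12u(\theta k_0)[1+o(1)]$. Thus $R^-_q\le3/4$, which completes the proof. ∎
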